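\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{stheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\avg}{\operatorname{avg}_j}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}
\newcommand{\KL}{\mathsf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\tv}{\mathtt{TV}}

\title{Nearly Optimal Sampling Lower Bounds for Polynomials}
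\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cP$ be the joint distribution of $n$ polynomials of degree $d$ over $\F_2$ on a uniformly random input. Khodabandeh and Shinkar proved that $\cP$ is $1-o(1)$ far from $\Ber(1/3)^{\ox n}$ in total variation distance. Zhong strengthened this to $1-\exp(-\delta_d^6 n)$, where $\delta_d>0$ is the distance from $1/3$ to the set of acceptance probabilities of degree-$d$ polynomials.

We show that the correct power of $\delta_d$ is $2$.
\begin{itemize}
\item Every such $\cP$ satisfies $\|\cP-\Ber(1/3)^{\ox n}\|_\tv\ge 1-\exp(-\delta_d^{2+o(1)}n)$, where $o(1)$ vanishes as $d$ grows and does not depend on $n$.
\item This is optimal up to the $o(1)$: independent copies of one polynomial reach distance at most $1-\frac12\exp(-5\delta_d^2n)$.
\item The same holds for outputs of bounded rank. For $r$-local samplers the best distance is $1-\exp(-4^{-r+o(r)}n)$ for large $n$.
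\end{itemize}
The proof turns any overlap with the target into an affine subspace on which the outputs have nearly the right means. It uses the degree in one way only: a low degree polynomial has few possible restrictions to a small affine cube.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and previous work}

The complexity of distributions, whose study goes back to Viola \cite{Vio12}, asks which distributions a weak model of computation can generate from uniform random bits. The strongest lower bounds in this area say that the \emph{overlap}
\[
\ov(\mathcal D,\mathcal T)=1-\|\mathcal D-\mathcal T\|_\tv=\sum_y\min\{\mathcal D(y),\mathcal T(y)\}
\]
between the sampler and the target is tiny. A basic target is $\Ber(1/3)^{\ox n}$. Kane, Ostuni, and Wu \cite{KOW24} showed that its overlap with any $r$-local sampler is at most $\exp(-2^{-O(r^2)}n)$.

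Khodabandeh and Shinkar \cite{KS26} considered samplers whose outputs are polynomials of degree $d$ over $\F_2$. They proved that the acceptance probability of one such polynomial stays at distance $\delta_d>0$ from $1/3$, and that $n$ of them have overlap $o(1)$ with $\Ber(1/3)^{\ox n}$. Byramji, Kane, Morris, and Ostuni \cite{BKMO26} independently obtained overlap $o(1)$ for a different explicit target.

Khodabandeh and Shinkar conjectured that the overlap is exponentially small. Zhong \cite{Zho26} proved this, with the bound $\exp(-\delta_d^6n)$ in general and $\exp(-2^{-26}n)$ for quadratics. His proof tests the outputs on a random affine cube in the input space. It is the closest earlier work to ours.

\subsection{This work}

We ask for the right exponent. The obvious sampler runs the best single polynomial on $n$ independent inputs, and its overlap is $\exp(-\Theta(\delta_d^2n))$. So the obvious sampler succeeds for about $\delta_d^{-2}$ outputs, while the known lower bound takes effect at $\delta_d^{-6}$ outputs. Since $\delta_d$ is at most doubly exponentially small in $d$, these thresholds are very far apart. Can correlated outputs exploit the difference?

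We prove that they essentially cannot. The exponent is $\delta_d^{2+o(1)}$, so sharing inputs gains at most a subpolynomial factor. We do not remove the $o(1)$, and we do not determine $\delta_d$ itself.

From \cite{Zho26} we take the plan of testing means on an affine cube, the change of measure to the common part of sampler and target, and the use of relative entropy to bound biases. Three further ingredients are familiar from elsewhere. Our cubes are built by conditionally independent copying, as in entropy proofs of Sidorenko-type inequalities \cite{Sze14}. We use a weighted form of the pinning lemma \cite{Mon08,RT12}. We also use an analogue of the ghost sample from \cite{VC71}. What is new is the way these are combined, in an induction over scales, to prove Theorem~\ref{thm:avg}.

\subsection{Organization of the paper}

Section~\ref{sec:results} states the results and outlines the proof. Section~\ref{sec:prelim} sets up notation and the random cubes. Section~\ref{sec:pin} proves the pinning lemma, and Section~\ref{sec:avg} proves the averaging theorem. Section~\ref{sec:one} gives upper bounds on the gap and analyzes the obvious sampler. Section~\ref{sec:lower} derives the lower bounds.

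\section{Our results}\label{sec:results}

Write $\rank_d(P)\le r$ if $P=\Gamma(Q_1,\dots,Q_r)$ for some Boolean function $\Gamma$ and polynomials $Q_i$ of degree at most $d$. Let
\[
\delta_{d,r}=\inf\bigl\{\,|\Pr[P=1]-1/3| : \rank_d(P)\le r\,\bigr\},\qquad \delta_d=\delta_{d,1},
\]
where $P$ may have any number of variables. By \cite[Theorem 6.4]{KS26}, $\delta_{d,r}>0$ for all $d,r\ge1$. A tuple $\cP=(P_1,\dots,P_n)$ of functions $\F_2^m\to\F_2$ also denotes its output distribution on a uniform input. The input length $m$ is unrestricted throughout.

\subsection{The exponent for degree $d$ and for bounded rank}

\begin{stheorem}[Main theorem; proved in Section~\ref{sec:final}]\label{main:exp}
There is an absolute constant $C$ such that the following holds for all $d,r,n\ge1$. Let $\delta=\delta_{d,r}$ and $\ell=\log(1/\delta)$. Then
\[
\tfrac12\exp(-5\delta^2n)\ \le\ \sup_{\cP}\ \ov\bigl(\cP,\Ber(1/3)^{\ox n}\bigr)\ \le\ \exp\Bigl(-\delta^2\,2^{-C\sqrt{\ell}\log\ell}\,n\Bigr),
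\]
where the supremum is over all $\cP$ with $\rank_d(P_j)\le r$ for every $j$. Moreover $\ell\ge r$, and $\ell\ge2^{d-2}$ when $d\ge4$.
\end{stheorem}

The last sentence shows that the exponent is $\delta^{2+o(1)}$ as $d+r\to\infty$. The case $r=1$ is that of degree-$d$ distributions. For them the distance from $\Ber(1/3)^{\ox n}$ can be made $o(1)$ when $n\ll\delta_d^{-2}$ (Lemma~\ref{lem:product}), and it is $1-o(1)$ once $n\ge\delta_d^{-2-o(1)}$.

The case $d=1$ includes $r$-local samplers. Here $\delta_{1,r}=2^{-r}/3$, and an $r$-local function attains it. So the exponent is $4^{-r+o(r)}$, against the earlier bounds $2^{-O(r^2)}$ in \cite{KOW24,KS26} and $\Omega(64^{-r})$ in \cite{Zho26}.

\subsection{Lower bounds for every bias}

Call $\cP$ \emph{$\delta$-gapped at $\rho$} if $|\Pr_{x\in U}[P_j(x)=1]-\rho|\ge\delta$ for every $j$ and every affine subspace $U\subseteq\F_2^m$. Degree and rank do not increase under affine restriction. So a degree-$d$ distribution is $\delta$-gapped at $\rho$ whenever all degree-$d$ acceptance probabilities are $\delta$-far from $\rho$.

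\begin{stheorem}[Gapped distributions; proved in Section~\ref{sec:lower}]\label{main:gap}
Let $\rho\in(0,1)$ and $\delta>0$. Suppose $\cP$ is $\delta$-gapped at $\rho$, and write $\ov(\cP,\Ber(\rho)^{\ox n})=e^{-L}$.
\begin{enumerate}
\item $L\ge\frac38\delta^4n$.
\item If $\rank_d(P_j)\le r$ for all $j$, then $L\ge\delta^2\,2^{-132\sqrt{\lambda\gamma}}\,n$, where
\[
\lambda=\lceil\log(2/\delta)\rceil,\qquad \gamma=d\log(2\lambda)+\log r .
\]
\end{enumerate}
\end{stheorem}

The first item needs no degree bound and is the better one for small $d$. For quadratics its proof gives overlap at most $\exp(-2^{-18}n)$ with $\Ber(1/3)^{\ox n}$. The second item is the main contribution. It also applies to Hamming slices (Corollary~\ref{cor:slice}).

\subsection{Overview of the proof}

Overlap $e^{-L}$ gives an input distribution that is $L$ nats from uniform and under which the outputs are nearly independent with mean $\rho$. Under it, $K\ge L$ nats of information about the input shift a typical output mean by at most $\sqrt{K/n}$.

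We build an affine cube of dimension $t$ whose vertices all have this distribution. The average of an output over the cube has two errors. One is sampling noise, of size $2^{-t/2}$. The other arises because the directions of the cube carry up to $2^tL$ nats about its vertices, and it has size at most $\sqrt{2^tL/n}$. Balancing the two gives the fourth power.

To get the square, we show that averaging over a $k$-dimensional cube also shrinks the second error by about $2^{-k/2}$. Cut the cube by a random hyperplane. An observer who looks at one half learns little about the other. The difference between the two half-averages is a random Fourier coefficient, so by Parseval it is typically $2^{-k/2}$ times the size of the function. The difficulty is that the observer knows the hyperplane, and may spend all of the information on that one coefficient.

Here the degree helps. The restriction of an output to the cube is described by $k^{O(d)}$ bits, so revealing it discloses all $2^k$ Fourier coefficients at little cost. After we reveal a few random restrictions, the observer has little to add. We repeat this at coarser and coarser scales. At each scale we replace the outputs by less noisy versions that still have short descriptions. These are averages over further cubes, and they are controlled by the statement being proved, applied with a larger information budget. Each level of this recursion loses a polylogarithmic factor, which is the source of the $o(1)$.

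\subsection{Open problems}
\begin{itemize}
\item Is the exponent $\Theta(\delta_d^2)$, or at least $\delta_d^2/\log^{O(d)}(1/\delta_d)$?
\item For quadratics, is the obvious sampler exactly optimal in the exponent?
\item Is the middle Hamming slice hard for constant degree, as anticipated in \cite{KS26}? There is no gap at $1/2$, so our results say nothing about it.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and notation}

\paragraph{Conventions.} We write $\log$ for the base-$2$ logarithm and $\exp(x)=e^x$. The symbol $\avg$ denotes the average over $j\in[n]$. Norms and inner products are normalized: $\|y\|^2=\frac1N\sum_iy_i^2$ for $y\in\mathbb R^N$. All random variables take finitely many values.

\paragraph{Cubes.} For $h=(h_1,\dots,h_k)\in(\F_2^m)^k$ and $\omega\in\F_2^k$, let $\omega h=\sum_i\omega_ih_i$. For uniform $\omega$, the point $x+\omega h$ is uniform on an affine subspace, even if the $h_i$ are linearly dependent. A polynomial of degree $d$ in $k$ variables has at most $(k+1)^d$ coefficients, which gives the following.

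\begin{fact}[Few restrictions]\label{fact:few}
Fix $P$ with $\rank_d(P)\le r$. As $x$ and $h_1,\dots,h_k$ vary, the function $\omega\mapsto P(x+\omega h)$ ranges over a set of size at most $2^{r(k+1)^d}$.
\end{fact}

\subsection{Some properties of entropy}

Entropy $\Ent$, mutual information $\Inf$, and relative entropy $\KL$ are measured in nats. We use the chain rule, data processing, and Pinsker's inequality \cite{CT06}. For $X\in\F_2^m$, the \emph{deficiency} of $X$ given $W$ is
\[
\Delta(X\mid W)=m\ln2-\Ent(X\mid W).
\]
Thus $\Inf(X;W)\le\Delta(X\mid W)$ and $\Delta(X\mid W,W')=\Delta(X\mid W)+\Inf(X;W'\mid W)$. If $W$ determines the vector $v$, then $\Delta(X+v\mid W)=\Delta(X\mid W)$.

For distributions $p,q$ and a real function $\psi$,
\begin{equation}\label{eq:hell}
(\E_p\psi-\E_q\psi)^2\le 2\,\KL(p\|q)\,\bigl(\E_p\psi^2+\E_q\psi^2\bigr).
\end{equation}
To see this, write $p-q=(\sqrt p-\sqrt q)(\sqrt p+\sqrt q)$, apply Cauchy--Schwarz, and use $\sum(\sqrt p-\sqrt q)^2\le\KL(p\|q)$.

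\subsection{The common part of the sampler and the target}

Until the end of Section~\ref{sec:avg}, fix $\cP=(P_1,\dots,P_n)$ and $\rho\in(0,1)$. Let $\mu$ be the output distribution of $\cP$, let $\nu=\Ber(\rho)^{\ox n}$, and write $\ov(\mu,\nu)=e^{-L}$. Put $G_j(x)=P_j(x)-\rho\in[-1,1]$. Following \cite{Zho26}, define a distribution on inputs by
\[
\pi(x)=e^L\,2^{-m}\min\Bigl\{1,\frac{\nu(\cP(x))}{\mu(\cP(x))}\Bigr\}.
\]
If $X\sim\pi$, then $\Delta(X)\le L$. Also, the law of $\cP(X)$ is at most $e^L\nu$ pointwise, so its relative entropy from $\nu$ is at most $L$.

\begin{lemma}[Prediction bound]\label{lem:predict}
If $X\sim\pi$ and $\Delta(X\mid W)\le K$, where $K\ge L$, then
\[
\avg\E\bigl[\,\E[G_j(X)\mid W]^2\,\bigr]\le K/n .
\]
\end{lemma}
\begin{proof}
Let $\mu_W$ be the law of $\cP(X)$ given $W$. Then $\E\,\KL(\mu_W\|\nu)\le\Inf(\cP(X);W)+L\le2K$. Since $\nu$ is a product, $\KL(\mu_W\|\nu)$ is at least the sum of the relative entropies of the marginals. By Pinsker's inequality this sum is at least $2\sum_j\E[G_j(X)\mid W]^2$.
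\end{proof}

\subsection{Frames and doubling}

\begin{definition}[Frames]
A \emph{frame} of dimension $k_0$ and deficiency $D$ is a pair of random variables $(X,\Lambda)$, together with directions $b\in(\F_2^m)^{k_0}$ determined by $\Lambda$, such that
\[
X+\sigma b\sim\pi\ \text{ for every }\sigma\in\F_2^{k_0},\qquad\text{and}\qquad\Delta(X\mid\Lambda)\le D .
\]
For a frame we write $\bG_j(x)=(G_j(x+\sigma b))_{\sigma\in\F_2^{k_0}}$. Note that $\|\bG_j(x)\|\le1$.
\end{definition}

With $X\sim\pi$ and $\Lambda$ constant we get the \emph{initial frame}, of dimension $0$ and deficiency $L$.

The \emph{doubling process} of a frame produces directions $h_1,h_2,\dots$ as follows. Given $h_{\le t}=(h_1,\dots,h_t)$, draw a conditionally independent copy $X'$ of $X$ given $(\Lambda,h_{\le t})$, and set $h_{t+1}=X+X'$. The \emph{averages} of the frame are
\[
\bA_{t,j}=2^{-t}\sum_{\omega\in\F_2^t}\bG_j(X+\omega h_{\le t}),\qquad \bA_t=(\bA_{t,j})_{j\in[n]} .
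\]

\begin{lemma}[Doubling]\label{lem:double}
For a frame of dimension $k_0$ and deficiency $D$, and every $t\ge0$, the following hold.
\begin{enumerate}
\item[(a)] Given $(\Lambda,h_{\le t})$, the law of $X$ is invariant under translation by $h_1,\dots,h_t$.
\item[(b)] $\Ent(X,h_{\le t}\mid\Lambda)\ge(t+1)m\ln2-2^tD$.
\item[(c)] The pair $(X,(\Lambda,h_{\le t}))$, with directions $(b,h_{\le t})$, is a frame of dimension $k_0+t$ and deficiency $2^tD$.
\item[(d)] $\E[\bG_j(X)\mid\Lambda,\bA_t]=\bA_{t,j}$ for every $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p_t$ be the law of $X$ given $(\Lambda,h_{\le t})$. Then $p_{t+1}(x)$ is proportional to $p_t(x)p_t(x+h_{t+1})$, and (a) follows by induction.

Let $D_t=(t+1)m\ln2-\Ent(X,h_{\le t}\mid\Lambda)$. Since $\Ent(h_{\le t}\mid\Lambda)\le tm\ln 2$, we have $\Delta(X\mid\Lambda,h_{\le t})\le D_t$. By conditional independence of $X$ and $X'$,
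\[
D_{t+1}=D_t+\Delta(X\mid\Lambda,h_{\le t})\le2D_t .
\]
This proves (b). Together with (a) it proves (c).

For (d), condition on $\Lambda$, on $h_{\le t}$, and on the coset $X+\operatorname{span}(h_{\le t})$. This determines $\bA_t$, and by (a) it leaves $X$ uniform on the coset.
\end{proof}

\section{Pinning lemma}\label{sec:pin}

The next lemma says that after a few coordinates of $Y$ are revealed, side information $W$ has little effect on the means of the rest. We reveal a coordinate with probability proportional to its norm, because we will only control first moments.

\begin{lemma}[Weighted pinning]\label{lem:pin}
Let $\Lambda$, $W$, and $Y=(Y_1,\dots,Y_n)$ be random variables, and let $0<\beta\le1$. Assume the following.
\begin{itemize}
\item Each $Y_j$ is a vector of norm at most $1$ taking at most $e^a$ values, and $\avg\E\|Y_j\|\le\beta$.
\item $\Inf(W;Y\mid\Lambda)\le K$.
\item $W$ determines vectors $\xi_1,\dots,\xi_n$ of norm at most $1$ and a linear map $\Theta$.
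\item $\Theta$ is independent of $(\Lambda,Y)$, and $\E\|\Theta y\|^2\le\eps^2\|y\|^2$ for every fixed $y$.
\end{itemize}
Then for every real $M>0$ there is a random variable $F$, generated from $Y$ using fresh randomness, such that
\[
\Inf(F;Y\mid\Lambda)\le M\beta\bigl(a+\ln(e/\beta)\bigr)
\quad\text{and}\quad
\avg\E\bigl\langle\xi_j,\Theta\bigl(Y_j-\E[Y_j\mid\Lambda,F]\bigr)\bigr\rangle\le2\eps\sqrt{\beta K/M}.
\]
\end{lemma}
\begin{proof}
A \emph{pin} is a pair $(J,Z)$, where $J\in[n]$ is uniform, $Z=Y_J$ with probability $\|Y_J\|$, and $Z=\bot$ otherwise. Draw $N=\lfloor M\rfloor+1$ pins $\Pi_1,\dots,\Pi_N$, independently given $Y$. By data processing, $\Inf(W;\Pi_1,\dots,\Pi_N\mid\Lambda)\le K$. By the chain rule there is $0\le i\le M$ such that $F=(\Pi_1,\dots,\Pi_i)$ satisfies
\begin{equation}\label{eq:chain}
\Inf(W;\Pi_{i+1}\mid\Lambda,F)\le K/M .
\end{equation}

Let $\beta_j=\E\|Y_j\|$. The function $x\mapsto x(a+\ln(e/x))$ is concave and increasing on $[0,1]$, so
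\[
\Ent(Z\mid J)\le\avg\beta_j\bigl(a+\ln(e/\beta_j)\bigr)\le\beta\bigl(a+\ln(e/\beta)\bigr).
\]
The indices are independent of $(\Lambda,Y)$, so $\Inf(F;Y\mid\Lambda)\le i\,\Ent(Z\mid J)$. This is the first bound.

For the second, let $p$ be the law of $\Pi_{i+1}$ given $(\Lambda,F,W)$, and let $q$ be its law given $(\Lambda,F)$. Define $\psi(j,z)=\langle\xi_j,\Theta z\rangle/\|z\|$ and $\psi(j,\bot)=0$. Then
\[
\E_p\psi=\avg\bigl\langle\xi_j,\Theta\,\E[Y_j\mid\Lambda,F,W]\bigr\rangle,\qquad
\E_q\psi=\avg\bigl\langle\xi_j,\Theta\,\E[Y_j\mid\Lambda,F]\bigr\rangle .
\]
So the quantity to be bounded is $\E[\E_p\psi-\E_q\psi]$.

We have $\psi(j,z)^2\le\|\Theta z\|^2/\|z\|^2$, and $\Theta$ is independent of $(\Lambda,Y,F)$. Hence both $\E[\E_p\psi^2]$ and $\E[\E_q\psi^2]$ are at most $\eps^2\Pr[Z\ne\bot]\le\eps^2\beta$. By \eqref{eq:chain}, $\E\,\KL(p\|q)\le K/M$. Now \eqref{eq:hell} and Cauchy--Schwarz give the bound $\sqrt{2(K/M)\cdot2\eps^2\beta}$, as required.
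\end{proof}

\section{An averaging theorem}\label{sec:avg}

In this section we assume that $\rank_d(P_j)\le r$ for all $j$. Fix integers $S,\tau\ge1$, and set
\[
T=S\tau,\qquad a=r(2T)^{2d},\qquad R=32\,T^2\sqrt a=8\sqrt r\,(2T)^{d+2}.
\]
Every cube below has dimension at most $(S+1)T\le(2T)^2-1$. By Fact~\ref{fact:few}, each $P_j$ has at most $e^a$ restrictions to cubes of any one such dimension.

\begin{theorem}[Averaging]\label{thm:avg}
Let $0\le s\le S$. Every frame of dimension at most $(S-s)T$ and deficiency $D\ge\max\{L,2^{-s\tau}n\}$ satisfies
\[
\avg\E\|\bA_{s\tau,j}\|\le2^{\tau/2}R^s\sqrt{D/n}.
\]
\end{theorem}

The proof is by induction on $s$. For $s=0$ we have $D\ge n$, and the bound is trivial. From now on let $1\le s\le S$, assume the theorem for $s-1$, and put $\kappa=2^{\tau/2}R^{s-1}$.

\subsection{Predicting a random linear image}

We first show that a random linear map that shrinks every vector also shrinks what can be predicted. This holds even when the predictor knows the map.

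\begin{lemma}\label{lem:image}
Let $(X,\Lambda)$ be a frame of dimension at most $(S-s+1)T$ and deficiency $D\ge\max\{L,2^{-(s-1)\tau}n\}$. Let $\Theta$ be a random linear map, independent of $(X,\Lambda)$, with $\E\|\Theta y\|^2\le\eps^2\|y\|^2$ for all $y$. If $W$ determines $\Theta$ and $\Inf(W;X\mid\Lambda)\le2D$, then
\[
\avg\E\bigl\|\E[\Theta\bG_j(X)\mid W]\bigr\|\le7T\sqrt{2a}\;\kappa\,\eps\sqrt{D/n}.
\]
\end{lemma}
\begin{proof}
Let $\xi_j$ be a unit vector, determined by $W$, in the direction of $\E[\Theta\bG_j(X)\mid W]$. We construct pairs $(X^{(l)},Y^{(l)})$ for $l=0,1,\dots$ with the following properties.
\begin{enumerate}
\item[(i)] $(X^{(l)},\Lambda)$ has the same law as $(X,\Lambda)$, and $\E[\bG_j(X^{(l)})\mid\Lambda,Y^{(l)}]=Y^{(l)}_j$ for all $j$.
\item[(ii)] Each $Y_j^{(l)}$ has norm at most $1$ and takes at most $e^a$ values, and $\avg\E\|Y_j^{(l)}\|\le2^{-l}$.
\item[(iii)] $(X^{(l)},Y^{(l)})$ is conditionally independent of $W$ given $(X,\Lambda)$.
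\end{enumerate}
By (iii), $\Theta$ is independent of $(\Lambda,Y^{(l)})$, and $\Inf(W;Y^{(l)}\mid\Lambda)\le2D$. Define
\[
\Phi_l=\avg\E\langle\xi_j,\Theta Y^{(l)}_j\rangle .
\]
Start with $X^{(0)}=X$ and $Y^{(0)}_j=\bG_j(X)$. Then (i)--(iii) hold, and $\Phi_0$ is the quantity we want to bound.

\paragraph{One step.} Let $\beta=2^{-l}$, and suppose that $\beta^2\ge8\kappa^2D/n$. Since $D\ge2^{-T}n$, this forces $2l\le T-3$. Hence there are at most $T/2$ steps, and $\ln(e/\beta)\le T\le a$ in each.

Apply Lemma~\ref{lem:pin} to $Y^{(l)}$ with $K=2D$ and $M=n\beta/(16a\kappa^2)$. We obtain $F$ with $\Inf(F;Y^{(l)}\mid\Lambda)\le n\beta^2/(8\kappa^2)$ and
\begin{equation}\label{eq:step}
\Phi_l\le\avg\E\bigl\langle\xi_j,\Theta\,\E[Y^{(l)}_j\mid\Lambda,F]\bigr\rangle+8\sqrt{2a}\;\kappa\,\eps\sqrt{D/n}.
\end{equation}
Since $F$ is generated from $Y^{(l)}$, data processing gives
\[
\Delta(X^{(l)}\mid\Lambda,F)\le D+\frac{n\beta^2}{8\kappa^2}\le D',\qquad\text{where } D'=\frac{n\beta^2}{4\kappa^2}\ge D .
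\]

Using fresh randomness, draw $X^{(l+1)}$ from the law of $X^{(l)}$ given $(\Lambda,F)$. Then $(X^{(l+1)},(\Lambda,F))$ is a frame of deficiency $D'$ with the original directions. Run its doubling process, again with fresh randomness, and let $Y^{(l+1)}$ be its average $\bA_{(s-1)\tau}$.

Property (i) follows from Lemma~\ref{lem:double}(d), and (iii) holds by construction. The vector $Y_j^{(l+1)}$ is determined by the restriction of $P_j$ to a cube of dimension at most $(S+1)T$, so it takes at most $e^a$ values. By the induction hypothesis,
\[
\avg\E\|Y^{(l+1)}_j\|\le\kappa\sqrt{D'/n}=\beta/2 .
\]
This proves (ii). Finally,
\[
\E[Y_j^{(l+1)}\mid\Lambda,F,W]=\E[\bG_j(X^{(l+1)})\mid\Lambda,F]=\E[\bG_j(X^{(l)})\mid\Lambda,F]=\E[Y_j^{(l)}\mid\Lambda,F].
\]
The first equality uses the fresh randomness and Lemma~\ref{lem:double}(d). The last uses (i) for $l$ and the fact that $F$ is generated from $Y^{(l)}$. Therefore the first term on the right of \eqref{eq:step} equals $\Phi_{l+1}$.

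\paragraph{Summing the steps.} Stop at the first $l$ with $4^{-l}<8\kappa^2D/n$. As $\Theta$ is independent of $Y^{(l)}$, we have $\Phi_l\le\eps2^{-l}\le3\kappa\eps\sqrt{D/n}$. Adding the errors in \eqref{eq:step} gives
\[
\Phi_0\le\bigl(4T\sqrt{2a}+3\bigr)\kappa\,\eps\sqrt{D/n},
\]
which implies the claim.
\end{proof}

\subsection{Proof of the averaging theorem}

Let $(X,\Lambda)$ be a frame as in Theorem~\ref{thm:avg}, and run its doubling process for $t=s\tau$ steps. Let $u_2,\dots,u_t$ be uniform bits, independent of each other and of everything else, and set $h_i'=h_i+u_ih_1$. For $1\le k\le t$ define
\[
\Lambda_k=(\Lambda,u_2,\dots,u_k,h_2',\dots,h_k'),\qquad
f_{k,j}(x)=2^{1-k}\sum_{\omega_2,\dots,\omega_k\in\F_2}\bG_j\Bigl(x+\sum_{i=2}^k\omega_ih_i'\Bigr).
\]
The function $f_{k,j}$ is determined by $\Lambda_k$. The values $f_{k,j}(X)$ and $f_{k,j}(X+h_1)$ are the averages over the two sides of a random hyperplane in the cube with directions $h_{\le k}$.

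Say that $W$ is \emph{$(k,K)$-admissible} if it determines $\Lambda_k$ and $\Delta(X\mid W)\le K$. We allow $W$ to live on any extension of the probability space. Let
\[
e_k(K)=\sup\Bigl\{\avg\E\bigl\|\E[f_{k,j}(X)\mid W]\bigr\| : W\text{ is }(k,K)\text{-admissible}\Bigr\}.
\]
The expression inside depends only on the joint law of $(X,\Lambda_k,W)$. So $e_k(K)$ also bounds it when $X$ is replaced by any $\tilde X$ such that $(\tilde X,\Lambda_k)$ has the law of $(X,\Lambda_k)$ and $\Delta(\tilde X\mid W)\le K$. By Lemma~\ref{lem:double}(a), both $\tilde X=X+h_1$ and $\tilde X=X+h_i'$ satisfy the first condition.

\paragraph{Step 1 (two easy bounds).} The vector $f_{k,j}(X)$ is an average of vectors with entries $G_j(X+v)$, where $v$ is determined by $\Lambda_k$ and $X+v\sim\pi$. Lemma~\ref{lem:predict} and Cauchy--Schwarz give
\begin{equation}\label{eq:trivial}
e_\tau(2^\tau D)\le2^{\tau/2}\sqrt{D/n}.
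\end{equation}
Next, $f_{k+1,j}(X)=\frac12\bigl(f_{k,j}(X)+f_{k,j}(X+h'_{k+1})\bigr)$. A $(k+1,K)$-admissible $W$ determines $h'_{k+1}$, so $\Delta(X+h'_{k+1}\mid W)\le K$. Hence
\begin{equation}\label{eq:mono}
e_{k+1}(K)\le e_k(K).
\end{equation}

\paragraph{Step 2 (the other half of the cube).} Let $W$ be $(k,K)$-admissible. Redrawing $W$ from its law given $(X,\Lambda_k)$, we may assume that it is conditionally independent of $h_1$ given $(X,\Lambda_k)$.

For fixed $u=(u_2,\dots,u_k)$, the tuple $(X+h_1,X,h_2',\dots,h_k')$ is a bijective image of $(X,h_{\le k})$. Its last $k$ entries have entropy at most $km\ln2$. So Lemma~\ref{lem:double}(b) gives
\begin{equation}\label{eq:ghost}
\Delta(X+h_1\mid W)\le\Delta(X+h_1\mid X,\Lambda_k)\le2^kD .
\end{equation}
This bound does not depend on $K$.

Let $\bG_j^+(X)=(G_j(X+\sigma b+\omega h_{\le k}))_{\sigma,\omega}$ be the vector associated with the frame $(X,(\Lambda,h_{\le k}))$. Define the linear map
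\[
(\Theta y)_\sigma=2^{-k}\sum_{\omega\in\F_2^k}(-1)^{\omega_1+u_2\omega_2+\dots+u_k\omega_k}\,y_{\sigma,\omega}.
\]
It depends only on $u$. By Parseval's identity, $\E\|\Theta y\|^2\le2^{1-k}\|y\|^2$. Also
\[
f_{k,j}(X)=f_{k,j}(X+h_1)+2\,\Theta\bG_j^+(X).
\]
Together with \eqref{eq:ghost}, this yields
\begin{equation}\label{eq:split}
\avg\E\bigl\|\E[f_{k,j}(X)\mid W]\bigr\|\le e_k(2^kD)+2\avg\E\bigl\|\E[\Theta\bG_j^+(X)\mid W]\bigr\| .
\end{equation}

\paragraph{Step 3 (the recursion).} Let $\tau\le k<t$ and $K=2^{k+1}D$ in Step 2. Recall that $W$ determines $u$, and that $u$ is independent of $(X,\Lambda,h_{\le k})$. Therefore
\[
\Inf(W;X\mid\Lambda,h_{\le k})=\Inf(W;X\mid\Lambda_k,h_1)\le\Inf(W;X,h_1\mid\Lambda_k)=\Inf(W;X\mid\Lambda_k)\le\Delta(X\mid W)\le 2^{k+1}D .
\]
The frame $(X,(\Lambda,h_{\le k}))$ has dimension at most $(S-s+1)T$ and deficiency $2^kD\ge\max\{L,2^{-(s-1)\tau}n\}$. So Lemma~\ref{lem:image} applies to it with $\eps^2=2^{1-k}$. It bounds the last term of \eqref{eq:split} by
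\[
2\cdot7T\sqrt{2a}\;\kappa\cdot2^{(1-k)/2}\sqrt{2^kD/n}=28\,T\sqrt a\;\kappa\sqrt{D/n}.
\]
Combining this with \eqref{eq:mono},
\[
e_{k+1}(2^{k+1}D)\le e_k(2^{k+1}D)\le e_k(2^kD)+28\,T\sqrt a\;\kappa\sqrt{D/n}.
\]
Summing over $k$ and using \eqref{eq:trivial},
\begin{equation}\label{eq:sum}
e_t(2^tD)\le\bigl(2^{\tau/2}+28\,T^2\sqrt a\;\kappa\bigr)\sqrt{D/n}.
\end{equation}

\paragraph{Step 4 (the full average).} Apply \eqref{eq:split} with $k=t$ and $W=(X,\Lambda_t)$, which is $(t,m\ln2)$-admissible. Here we bound the last term directly, by
\[
2\avg\E\|\Theta\bG_j^+(X)\|\le2\cdot2^{(1-t)/2}\le3\sqrt{D/n}.
\]
Since $\bA_{t,j}=\frac12(f_{t,j}(X)+f_{t,j}(X+h_1))$ and the two summands have the same law, \eqref{eq:sum} gives
\[
\avg\E\|\bA_{t,j}\|\le\avg\E\|f_{t,j}(X)\|\le\bigl(2^{\tau/2}+3+28\,T^2\sqrt a\;\kappa\bigr)\sqrt{D/n}\le R\kappa\sqrt{D/n}.
\]
The last inequality uses $2^{\tau/2}+3\le4\kappa$. This completes the induction and proves Theorem~\ref{thm:avg}.\qed

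\section{One polynomial's gap and the obvious sampler}\label{sec:one}

To see that the loss in Theorem~\ref{main:gap} is of lower order, we need to know that the gap is small compared with $d$ and $r$. A crude bound is enough.

\begin{lemma}\label{lem:small}
We have $\delta_{d,r}\le\delta_{1,r}=2^{-r}/3$. For $d\ge4$ we also have $\delta_{d,r}\le\delta_d\le2^{-2^{d-2}}$.
\end{lemma}
\begin{proof}
The acceptance probabilities of functions of $r$ affine forms are exactly the multiples of $2^{-r}$ in $[0,1]$. The closest one to $1/3$ is at distance $2^{-r}/3$.

For the second bound, call $\E(-1)^Q$ the signed bias of $Q$. It is multiplicative over sums of polynomials in disjoint variables. The inner product $\mathrm{IP}_c$ on $2c$ variables has signed bias $2^{-c}$, so $z\cdot\mathrm{IP}_c$ has signed bias $(1+2^{-c})/2$ for a new variable $z$.

Let $k\in\{d-3,d-2\}$ be odd. The cubic $Q=\mathrm{IP}_2+\sum_{i=0}^{k-1}z_i\,\mathrm{IP}_{2^{i+1}}$, on disjoint variables, has signed bias
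\[
\frac14\prod_{i=0}^{k-1}\frac{1+4^{-2^i}}{2}=\frac{2^{-k}}3\bigl(1-4^{-2^k}\bigr).
\]
As $k$ is odd, $(2-2^{-k})/3$ is a multiple of $2^{-k}$. Hence it is the signed bias of some function $Q'$ of $k+1$ bits. For a new variable $y$, the polynomial $yQ+(1+y)Q'$ has degree at most $\max\{4,k+2\}\le d$, and its signed bias is within $4^{-2^k}$ of $1/3$. So its acceptance probability is within $4^{-2^k}\le2^{-2^{d-2}}$ of $1/3$.
\end{proof}

\begin{lemma}[Independent outputs]\label{lem:product}
If $|q-1/3|=\delta\le1/6$, then
\[
\ov\bigl(\Ber(q)^{\ox n},\Ber(1/3)^{\ox n}\bigr)\ge\tfrac12\exp(-4.8\,\delta^2n)
\quad\text{and}\quad
\bigl\|\Ber(q)^{\ox n}-\Ber(1/3)^{\ox n}\bigr\|_\tv^2\le4.5\,\delta^2n .
\]
\end{lemma}
\begin{proof}
Let $B=\sqrt{q/3}+\sqrt{2(1-q)/3}$. Then
\[
1-B=\tfrac12\bigl(\sqrt q-\sqrt{1/3}\bigr)^2+\tfrac12\bigl(\sqrt{1-q}-\sqrt{2/3}\bigr)^2\le\tfrac94\delta^2\le\tfrac1{16}.
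\]
For any two distributions, Cauchy--Schwarz gives
\[
\Bigl(\sum_y\sqrt{\mathcal D(y)\mathcal T(y)}\Bigr)^2\le1-\|\mathcal D-\mathcal T\|_\tv^2\le2\ov(\mathcal D,\mathcal T).
\]
In our case the left side is $B^{2n}$. This is at least $\exp(-4.8\,\delta^2n)$, and also at least $1-4.5\,\delta^2n$.
\end{proof}

\section{Lower bounds against degree $d$ distributions}\label{sec:lower}

Suppose that $\cP$ is $\delta$-gapped at $\rho$, and run the doubling process of the initial frame. Each $\bA_{t,j}$ is then a real number, namely the mean of $P_j$ on an affine subspace minus $\rho$. Hence we always have
\begin{equation}\label{eq:gap}
|\bA_{t,j}|\ge\delta .
\end{equation}

\subsection{The fourth power}

\begin{proof}[Proof of Theorem~\ref{main:gap}, item 1]
Let $v_t=\avg\E\,\bA_{t,j}^2$. Given $h_{\le t}$, the variable $\bA_{t+1,j}$ is the average of two independent copies of $\bA_{t,j}$, each with mean $\E[G_j(X)\mid h_{\le t}]$. By Lemmas~\ref{lem:predict} and~\ref{lem:double},
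\[
v_{t+1}\le\tfrac12v_t+\tfrac12\cdot2^tL/n .
\]
By induction and \eqref{eq:gap},
\begin{equation}\label{eq:fourth}
\delta^2\le v_t\le2^{-t}v_0+\frac{2^tL}{3n}.
\end{equation}
Use $v_0\le1$, and choose $t$ with $2/\delta^2\le2^t<4/\delta^2$. This gives $L\ge\frac38\delta^4n$.
\end{proof}

For quadratics and $\rho=1/3$ we have $\delta=1/24$ \cite[Section 6.1]{KS26} and $v_0\le4/9$. Taking $t=9$ in \eqref{eq:fourth} gives $L\ge n/196608>2^{-18}n$.

\subsection{The square}

\begin{proof}[Proof of Theorem~\ref{main:gap}, item 2]
Note that $\delta\ge2^{1-\lambda}$ and $\gamma\ge1$. By item 1,
\[
L\ge\delta^22^{-2\lambda}n\ge2^{-4\lambda}n .
\]
If $\gamma>\lambda$, the first of these inequalities already implies the claim. So assume that $\gamma\le\lambda$, and choose
\[
\tau=\bigl\lceil\sqrt{\lambda\gamma}\,\bigr\rceil\le\lambda,\qquad S=\lceil4\lambda/\tau\rceil .
\]
Then $4\lambda\le T\le5\lambda$. In particular $L\ge2^{-T}n$, so Theorem~\ref{thm:avg} applies to the initial frame with $s=S$ and $D=L$. By \eqref{eq:gap},
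\[
\delta\le2^{\tau/2}R^S\sqrt{L/n},\qquad\text{that is,}\qquad L\ge\delta^2\,2^{-\tau-2S\log R}\,n .
\]
It remains to estimate the loss. Since $\log(10\lambda)\le\frac{10}3\log(2\lambda)$,
\[
\log R\le3+\tfrac12\log r+(d+2)\log(10\lambda)\le13\gamma .
\]
Also $S\le5\lambda/\tau$. Hence
\[
\tau+2S\log R\le2\sqrt{\lambda\gamma}+130\,\lambda\gamma/\tau\le132\sqrt{\lambda\gamma}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{main:exp}]
The bounds on $\ell$ are in Lemma~\ref{lem:small}, which also shows that $\delta\le1/6$.

For the left inequality, take a function with $\rank_d\le r$ whose acceptance probability is within $\min\{1.01\,\delta,1/6\}$ of $1/3$. Evaluate it on $n$ disjoint blocks of variables, and apply Lemma~\ref{lem:product}.

For the right inequality, every $\cP$ in the class is $\delta$-gapped at $1/3$, so item 2 of Theorem~\ref{main:gap} applies. By Lemma~\ref{lem:small}, $r\le\lambda$ and $d\le\log\lambda+3$. Therefore $\gamma=O(\log^2(2\lambda))$. Since $\log6\le\ell\le\lambda\le\ell+2$, we get $\sqrt{\lambda\gamma}=O(\sqrt\ell\log\ell)$.
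\end{proof}

\begin{corollary}[Hamming slices]\label{cor:slice}
Fix $d\ge1$ and $\eps>0$. Let $0<k<n$, and suppose that $k/n$ is at distance at least $n^{-1/2+\eps}$ from all acceptance probabilities of degree-$d$ polynomials. Then every degree-$d$ distribution has overlap at most $\exp(-n^{2\eps-o(1)})$ with the uniform distribution on strings of Hamming weight $k$.
\end{corollary}
\begin{proof}
Under $\nu=\Ber(k/n)^{\ox n}$ the most likely weight is $k$, so it has probability at least $1/(n+1)$. Hence the uniform distribution on the slice is at most $(n+1)\nu$ pointwise, and the overlap with the slice is at most $n+1$ times the overlap with $\nu$. Now apply item 2 of Theorem~\ref{main:gap} with $r=1$ and $\delta=n^{-1/2+\eps}$.
\end{proof}

\begin{thebibliography}{BKMO26}

\bibitem[BKMO26]{BKMO26}
F.~Byramji, D.~M. Kane, J.~Morris, and A.~Ostuni.
Hard-to-sample distributions from robust extractors.
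arXiv:2604.26179, 2026.

\bibitem[CT06]{CT06}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem[KOW24]{KOW24}
D.~M. Kane, A.~Ostuni, and K.~Wu.
Locality bounds for sampling Hamming slices.
In \emph{STOC}, pages 1279--1286, 2024.

\bibitem[KS26]{KS26}
M.~M. Khodabandeh and I.~Shinkar.
On sampling lower bounds for polynomials.
arXiv:2605.00995, 2026.

\bibitem[Mon08]{Mon08}
A.~Montanari.
Estimating random variables from random sparse observations.
\emph{European Transactions on Telecommunications}, 19(4):385--403, 2008.

\bibitem[RT12]{RT12}
P.~Raghavendra and N.~Tan.
Approximating CSPs with global cardinality constraints using SDP hierarchies.
In \emph{SODA}, 2012.

\bibitem[Sze14]{Sze14}
B.~Szegedy.
An information theoretic approach to Sidorenko's conjecture.
arXiv:1406.6738, 2014.

\bibitem[VC71]{VC71}
V.~N. Vapnik and A.~Ya. Chervonenkis.
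On the uniform convergence of relative frequencies of events to their probabilities.
\emph{Theory of Probability and its Applications}, 16(2):264--280, 1971.

\bibitem[Vio12]{Vio12}
E.~Viola.
The complexity of distributions.
\emph{SIAM Journal on Computing}, 41(1):191--218, 2012.

\bibitem[Zho26]{Zho26}
Y.~Zhong.
Exponential sampling lower bounds for polynomial sources.
arXiv:2609.06371, 2026.

\end{thebibliography}

\end{document}
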